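\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\LL}{\mathbb L}
\begin{document}

\title{Growth of Order near an Ordinary Surface in Three Dimensions:\\
Correlation Inequalities and a Power-Law Bound}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
At bulk criticality, a weak field $h_1$ on an ordinary surface is predicted to induce a magnetization $m(z)\sim h_1z^{\kappa}$ at depth $z$. Mean-field theory gives $\kappa=0$. For the three-dimensional Ising model, expansions and simulations give $\kappa\simeq0.21$, but correlation inequalities have given only $\kappa\ge0$. We prove that there is $\kappa_0>0$ such that $m(z)\ge c\,h_1z^{\kappa_0}$ for $1\le z\le h_1^{-2/3}$, and such that the perpendicular correlation function is at least $c\,z^{-2+\kappa_0}$. Thus $\eta_\perp^{ord}<1$ whenever this exponent exists. For weak surface couplings and fields the profile is shown to be non-monotonic. The proof assumes no scaling hypothesis. It uses recent bulk estimates to show that the Simon--Lieb inequality loses a fixed factor on a positive fraction of all length scales.
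\end{abstract}

\section{Introduction}

Experiments on alloys and binary mixtures probe the order parameter within a thin layer next to a wall \cite{mail,desai}. The wall usually weakens the tendency to order and at the same time favors one of the two phases. In the semi-infinite Ising model these effects are described by a surface coupling $K_1$ and a surface field $h_1$. For small $K_1$, the cases $h_1=0$ and $h_1=\infty$ belong to the ordinary and the normal surface universality class, respectively \cite{diehl}.

What does the profile $m(z)$ look like when $h_1$ is small but not zero? In mean-field theory it stays of order $h_1$ and then decays. Ritschel and Czerner \cite{RC} predicted that below four dimensions it first grows,
\begin{equation}\label{power}
m(z)\sim h_1z^{\kappa},\qquad \kappa=1-\eta_\perp^{ord}>0 .
\end{equation}
In Ref.~\cite{CR} they supported this law in $d=3$ by a scaling analysis and by simulations, which gave $\kappa=0.16(2)$. The crossover was then studied by the renormalization group \cite{ciach}, and later Monte Carlo work \cite{has} implies $\kappa\simeq0.207$. In $d=2$ the growth can be read off from the exact solution \cite{bariev,twod}.

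Much less has been proved in $d=3$. The Simon--Lieb inequality \cite{simon,lieb,DCT} yields $\eta_\perp^{ord}\le1$, which does not distinguish the Ising model from a free field. The rigorous theory of the semi-infinite model \cite{FP,GLMX} concerns the phase diagram and the decay of correlations off criticality. For the critical bulk there has been much recent progress \cite{DP,pei,huang,CLMX,LMX}, including hyperscaling for the magnetization in a cube with plus boundary. We know of no earlier proof that $\kappa>0$ in three dimensions, or even that $m(z)/h_1$ is unbounded.

The purpose of this work is to prove the lower bound
\begin{equation}\label{main}
m(z)\ge c\,h_1z^{\kappa_0}\qquad(1\le z\le h_1^{-2/3})
\end{equation}
with some $\kappa_0>0$, together with the corresponding bound on $\eta_\perp^{ord}$. The exponent $\kappa_0$ is not explicit.

The paper is organized as follows. In Sec.~2 we list the known inputs, state the results, and prove a decoupling estimate for the bulk. Section~3 contains the path expansion and the proof. Section~4 summarizes what has and has not been established.

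\section{Theory}

\subsection{Model}

On $\{x\in\mathbb Z^3:z=x_3\ge0\}$ we consider spins $\sigma_x=\pm1$ with Boltzmann weight
\begin{equation}
\exp\Big(K_c\sum_{\rm other\ bonds}\sigma_x\sigma_y+K_1\sum_{\rm surface\ bonds}\sigma_x\sigma_y+h_1\sum_{x_3=0}\sigma_x\Big).
\end{equation}
Here $K_c$ is the critical bulk coupling, $K_1\ge0$ and $h_1\ge0$. The state is the limit of finite boxes with free boundaries. We write $m(z)$ for the magnetization in layer $z$. At $h_1=0$, the correlation between the origin and $(0,0,z)$ is denoted by $C_\perp(z)$. We put $t=\tanh K_c$.

Brackets without a subscript refer to the unique critical state on $\mathbb Z^3$ \cite{ADS}. Distances are measured in the maximum norm, and $\Lambda_r=\{|x|\le r\}$. Put
\[
G(x,y)=\av{\sigma_x\sigma_y},\qquad g(r)=G(0,re_1),\qquad \chi_r=\sum_{x\in\Lambda_r}G(0,x).
\]
For a ferromagnet on a graph $\Gamma$, let $M_\Gamma(a;B)$ be the magnetization at $a$ when the spins in $B$ are fixed to $+1$. The subscript is dropped for the bulk, and $\pi(r)=M(0;\Lambda_r^c)$. The letters $c,C$ denote positive constants that may change from line to line.

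We use the Griffiths and FKG inequalities, and the random-cluster (FK) representation with its comparison of boundary conditions \cite{grimmett}. By the GHS inequality \cite{GHS}, the magnetization is subadditive in nonnegative fields, and such fields decrease covariances. More generally, Ding, Song and Sun \cite[Corollary 1.3]{DSS} proved that on any finite ferromagnet and for fields $h$ of arbitrary signs,
\begin{equation}\label{dss}
\av{\sigma_u\sigma_v}_h-\av{\sigma_u}_h\av{\sigma_v}_h\le\av{\sigma_u\sigma_v}_{h=0}.
\end{equation}

We also need the reflection inequality of Messager and Miracle-Sol\'e \cite{MMS} in an asymmetric form. Let $R$ be the reflection in a coordinate or diagonal mirror plane. Suppose that all couplings and fields are nonnegative, and that each one on the front side is at least as large as its mirror image. Then for $u$ in front and $x$ in front or on the mirror,
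\begin{equation}\label{refl}
\av{\sigma_u}\ge\av{\sigma_{Ru}},\qquad \av{\sigma_x\sigma_u}\ge\av{\sigma_x\sigma_{Ru}},
\end{equation}
where the brackets refer to this system. Indeed, up to a constant the exponent of the Boltzmann weight is a polynomial with nonnegative coefficients in the variables $\sigma_u\pm\sigma_{Ru}$ and the spins on the mirror. Every monomial in these variables has nonnegative uniform average. A standard consequence of (\ref{refl}) is $g(\|x\|_1)\le G(0,x)\le g(|x|)$.

The dimension enters through four known bulk estimates, valid for $1\le r\le r'$:
\begin{gather}
\chi_{r'}/r'^2\le C\chi_r/r^2,\label{ir}\\
\sum_{x\in\Lambda_r}G(0,x)^2\le Cr^3g(r)^2,\label{ub}\\
\pi(r)\le C\sqrt{g(r)},\label{hs}\\
\av{1_E}^+_{\Lambda_{4r}}\le C\av{1_E}\quad\text{for every spin event $E$ in $\Lambda_r$}.\label{pin}
\end{gather}
Estimate (\ref{ir}) is the sliding-scale infrared bound \cite[Theorem 5.6]{ADC}. Estimate (\ref{ub}) is Huang's bubble bound \cite[Theorem 5.1]{huang}, in the form (UB) quoted in \cite{LMX}; see also \cite[Theorem 2.11]{CLMX}. Li, Mei and Xia \cite{LMX} derived (\ref{hs}) and (\ref{pin}) from it, in their Proposition 1.3 and their Proposition 3.1 with $s=L$. In (\ref{pin}) the cube $\Lambda_{4r}$ has plus boundary conditions.

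By (\ref{ub}) and the Schwarz inequality, $cr^3g(r)\le\chi_r\le Cr^3g(r)$. The left side of (\ref{ub}) increases with $r$ and is at least $cr^3g(r)^2$. Together with (\ref{ir}), this gives
\begin{equation}\label{reg}
c\,(r/r')^{3/2}\le g(r')/g(r)\le C\,r/r' .
\end{equation}

\subsection{Scaling Analysis and Statement of Results}

Scaling theory predicts $C_\perp(z)\sim z^{-1-\eta_\perp^{ord}}=z^{-2+\kappa}$ in $d=3$. A surface area of order $z^2$ contributes to the linear response at depth $z$, which leads to (\ref{power}) \cite{CR}. Both statements hold as lower bounds with a positive exponent.

\begin{theorem}
There are $\kappa_0>0$ and $c>0$ such that for all $K_1\ge0$, $0<h_1\le1$ and $z\ge1$,
\begin{equation}\label{thm}
C_\perp(z)\ge c\,z^{-2+\kappa_0},\qquad m(z)\ge c\,z^{\kappa_0}\min\{h_1,z^{-3/2}\}.
\end{equation}
\end{theorem}

In particular $\eta_\perp^{ord}\le1-\kappa_0$ if the exponent exists. The theorem follows from a finite-size statement, in which $\av{\cdot}_{\Lambda_n}$ denotes the critical cube with free boundaries.

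\begin{proposition}
There are $\kappa_0>0$ and $c>0$ such that for all $n\ge1$,
\begin{equation}\label{cube}
\sum_{|y|=n}\av{\sigma_0\sigma_y}_{\Lambda_n}\ge c\,n^{\kappa_0}.
\end{equation}
\end{proposition}

For $\kappa_0=0$ this is the classical consequence of the Simon--Lieb inequality.

\subsection{Heuristic Argument}

In the high-temperature expansion, a correlation is carried by a path in a gas of loops. Follow the path from the center of a cube to its first exit point. At criticality the total \emph{bulk} weight of such paths is at least one. When the exterior of the cube is removed, each path gains weight, because it no longer competes with the loops that leave the cube. If the path disturbs the exterior appreciably on a fixed fraction of the $\log n$ scales around its exit point, the gain is a power of $n$.

It remains to show that a path can rarely be invisible. An invisible path would transmit the influence of a plus wall without loss, whereas by hyperscaling this influence decays as a power. We use this discrepancy to make invisibility costly on each scale. Reflection positivity then converts visibility from any direction into visibility from the exterior of the cube. The rest of the paper turns this outline into a proof.

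\subsection{Decoupling of Distant Regions}

The two lemmas of this subsection are tools, and we claim no novelty for them. The idea of compensating the magnetization on a separating layer is taken from \cite{CLMX,LMX}, and that of changing couplings at fixed spin means from \cite{LMX}.

\begin{lemma}\label{sep}
Let $\mathsf G$ be the correlation matrix of a finite connected ferromagnet in zero field. Suppose every path from $a$ to $b$ meets a set $S$ containing neither $a$ nor $b$. Then
\[
\mathsf G_{ab}\le\frac{p^2}{2\mu},\qquad p=\max_{u\in S}(\mathsf G_{au}+\mathsf G_{bu}),\quad \mu=\min_{u,v\in S}\mathsf G_{uv}.
\]
\end{lemma}

\begin{proof}
Let $h$ be any vector and $m=\mathsf Gh$. Expanding (\ref{dss}) to second order in the field gives $h^T(\partial\mathsf G/\partial K_{uv})h\le2m_um_v$, where $K_{uv}$ is the coupling on the bond $uv$. Hence, at fixed $m$,
\begin{equation}\label{mono}
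\frac{\partial}{\partial K_{uv}}\,m^T\mathsf G^{-1}m\ge-2m_um_v .
\end{equation}

Let $f$ be the indicator vector of $\{a,b\}$. Among nonnegative vectors supported on $S$, let $w$ minimize $w^T\mathsf Gw-2w^T\mathsf Gf$. Put $m=\mathsf G(f-w)$. Minimality gives $m\le0$ on $S$ and $w^Tm=0$. Therefore
\[
\mu\|w\|_1^2\le w^T\mathsf Gw=w^T\mathsf Gf\le p\|w\|_1,
\]
so that $w^T\mathsf Gf\le p^2/\mu$.

Remove all bonds with $m_um_v\le0$, and call the new correlation matrix $\mathsf G'$. Let $f'$ be the restriction of $f$ to $\{m>0\}$. If both $m_a$ and $m_b$ are positive, the removal disconnects $a$ from $b$. In all cases, therefore, $f'^T\mathsf G'f'\le2$. By (\ref{mono}),
\[
f^Tm=m^T\mathsf G^{-1}m\ge m^T\mathsf G'^{-1}m\ge2f'^Tm-f'^T\mathsf G'f'\ge2f^Tm-2 .
\]
Thus $2\ge f^Tm=2+2\mathsf G_{ab}-w^T\mathsf Gf$, which proves the claim.
\end{proof}

For a finite set $U$ and $\ell\ge2$, let $V$ be the set of sites at distance at least $\ell$ from $U$. Define
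\[
q(U,\ell)=Z^{+-}/Z^{++},
\]
where the signs give the fixed values of the spins on $U$ and $V$. In the FK measure with $U\cup V$ wired, $q$ is the probability that no open path joins $U$ to $V$. If $U$ and $V$ are contracted to two spins, their correlation is $(1-q)/(1+q)$.

\begin{lemma}\label{mix}
(i) For every $\varepsilon>0$ there is $L$ such that $q(\Lambda_r,\ell)\ge1-\varepsilon$ whenever $r\ge1$ and $\ell\ge Lr$.

(ii) If ${\rm diam}\,U\le\lambda\ell$, then $q(U,\ell)\ge c(\lambda)>0$.

(iii) If $X\ge0$ and $Y\ge0$ are local functions of the spins in $U$ and $V$, respectively, then
\[
q^4\av X\av Y\le\av{XY}\le q^{-4}\av X\av Y .
\]
\end{lemma}

\begin{proof}
(i) Take $U=\Lambda_r$ and put $b(s)=M(se_1;U)/\sqrt{g(s)}$. Apply (\ref{refl}) with the origin on the front side. The fixed cube satisfies the required domination, so $M(u;U)$ has the same monotonicity as $G(0,u)$. It is at most $M(se_1;U)$ for $|u|=s$, and at least $M(se_1;U)$ for $|u|\le s/3$.

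Let $s_j=36\cdot2^jr$. Let $\Phi_j$ be the average spin on $\{s_j/6\le|v|\le s_j/3\}$, divided by $\sqrt{g(s_j)}$. From $\chi_s\le Cs^3g(s)$ and (\ref{reg}) we get $\av{\Phi_i\Phi_j}\le C2^{-|i-j|/2}$. By (\ref{pin}) and FKG, conditioning on $\sigma_U\equiv+1$ multiplies the law of the spins outside $\Lambda_{4r}$ by a bounded density. Hence
\[
\sum_{j=1}^Nb(s_j)\le C\Big\langle\Big|\sum_{j=1}^N\Phi_j\Big|\Big\rangle\le C\sqrt N .
\]
Choose $s=s_j$ with $j\le N$ and $b(s)\le C/\sqrt N$, and suppose that $\ell\ge4s$.

Contract $U$ and $V$, and apply Lemma~\ref{sep} with $S=\{|u|=s\}$. By Griffiths' inequality, $\mu\ge g(6s)\ge cg(s)$. By GHS, (\ref{hs}) and (\ref{reg}),
\[
p\le2\max_{u\in S}M(u;U\cup V)\le2\max_{u\in S}\big[M(u;U)+M(u;V)\big]
\le C\sqrt{g(s)}\,\big(N^{-1/2}+(s/\ell)^{1/2}\big).
\]
Thus $1-q\le C(1/N+2^Nr/\ell)$. Take first $N$ and then $L$ large.

(ii) For bounded $\ell$ this follows from finite energy. Otherwise, cover the sites at distance $\lceil\ell/2\rceil$ from $U$ by $C(\lambda)$ cubes of radius $c\ell$. Choose $c$ so small that the annuli given by (i) with $\varepsilon=1/2$ avoid $U\cup V$. A path from $U$ to $V$ must cross one of these annuli. By FKG, none of them is crossed with probability at least $2^{-C(\lambda)}$.

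(iii) Let $Z(x,y)$ be the partition function with configurations $x$ on $U$ and $y$ on $V$. By FKG, $\log Z$ is supermodular. Hence
\[
1\le\frac{Z(x,y)Z(-,-)}{Z(x,-)Z(-,y)}\le\frac{Z^{++}Z^{--}}{Z^{+-}Z^{-+}}=q^{-2}.
\]
The conditional laws of $x$ for two different $y$ therefore differ by a factor of at most $q^{-4}$. Averaging over $y$ gives the claim.
\end{proof}

\section{Path Expansion}

\subsection{System}

We need a path expansion whose weights do not depend on the direction in which the path is traversed. In the manner of Fisher \cite{fisher66}, replace every site by a chain of six vertices joined by infinite couplings. Attach one lattice bond to each of the six vertices. The resulting graph $\LL$ has degree at most three and carries the same Ising model. The order within the chains is fixed but arbitrary. A vertex is identified with its site when distances are measured. The correlation inequalities extend to subgraphs $\Gamma\subset\LL$ by taking limits of finite couplings.

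Let $Z(\Gamma)$ be the sum over even subgraphs of $\Gamma$, with weight $t$ per lattice bond and $1$ per chain bond. For a finite vertex set $F$, called a \emph{defect}, put
\[
\zeta_\Gamma(F)=Z(\Gamma\setminus F)/Z(\Gamma)\le1 .
\]
Such ratios are taken in a large box, which then tends to infinity. Griffiths' second inequality gives
\begin{equation}\label{zeta}
\zeta_\Gamma(F)\ge\zeta_{\Gamma'}(F)\qquad\text{if }\Gamma\subset\Gamma'.
\end{equation}
Summing over the spins at the sites met by $F$ gives a function $D_F\ge0$ of the neighboring spins. It satisfies $\zeta_\LL(F)=\av{D_F}$, and $\av Y_{\LL\setminus F}=\av{YD_F}/\av{D_F}$ for functions $Y$ of the other spins. For defects at distance at least three, $D_{F\cup F'}=D_FD_{F'}$.

A self-avoiding path $\gamma$ with $|\gamma|$ lattice bonds has weight $\rho_\Gamma(\gamma)=t^{|\gamma|}\zeta_\Gamma(\gamma)$. If $a$ and $b$ have degree at most two in $\Gamma$, each term of the high-temperature expansion contains a unique path between them. Thus
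\begin{equation}\label{paths}
\av{\sigma_a\sigma_b}_\Gamma=\sum_{\gamma:a\to b}\rho_\Gamma(\gamma).
\end{equation}
These weights are a reversible version of the backbone weights of \cite{aiz,AF}.

We also use paths $\omega$ stopped at their first exit from a cube. The last vertex $a_\omega$, called the \emph{tip}, lies outside the cube and is not deleted in $\Gamma\setminus\omega$, where it has degree at most two. The weights satisfy $\rho_\Gamma(\omega\circ\omega')=\rho_\Gamma(\omega)\rho_{\Gamma\setminus\omega}(\omega')$.

Let $B$ be a finite set of intact sites at distance at least two from the cube. Let $P_\Gamma(B)$ be the probability that all its spins are $+1$. Fixing these spins removes the parity constraints on $B$ and multiplies $Z(\Gamma)$ by $2^{|B|}P_\Gamma(B)$. For $a$ in the cube, of degree at most two, decomposition at the first exit gives
\begin{equation}\label{exit}
M_\Gamma(a;B)=\sum_\omega\rho_\Gamma(\omega)\,\frac{P_{\Gamma\setminus\omega}(B)}{P_\Gamma(B)}\,M_{\Gamma\setminus\omega}(a_\omega;B).
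\end{equation}

Let $\mathcal P_n$ be the set of paths in $\Lambda_n$ that start at a fixed end of the chain at the origin and end at a vertex whose lattice bond leaves $\Lambda_n$. If $B=\{x\}$, the ratio in (\ref{exit}) equals one. For distant $x$ it follows that
\[
G(0,x)\le t\sum_{\gamma\in\mathcal P_n}\rho_\LL(\gamma)\max_{|y|=n+1}G(y,x).
\]
If the prefactor were less than one, iteration would give exponential decay, contrary to (\ref{reg}). Hence
\begin{equation}\label{anchor}
\sum_{\gamma\in\mathcal P_n}\rho_\LL(\gamma)\ge1 .
\end{equation}
This is the Simon--Lieb argument with the bulk weights retained.

To control the continuation of a path we use the local amplitude
\[
A_\Gamma(a,r)=M_\Gamma\big(a;(a+\Lambda_r)^c\big).
\]
It is the FK probability that $a$ is connected to the wired complement of $a+\Lambda_r$. On a larger scale, such a connection requires both a connection to distance $r$ and a crossing of the remaining annulus. By Lemma~\ref{mix}(i) and comparison of boundary conditions, for every $\varepsilon>0$ there is a power of two $L=L(\varepsilon)$ such that
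\begin{equation}\label{decay}
A_\Gamma(a,Lr)\le\varepsilon A_\Gamma(a,r)\qquad\text{for all $\Gamma$, $a$ and $r\ge1$}.
\end{equation}

The next lemma bounds $A_\Gamma$ by amplitudes in a direction free of defects. For $e\in\{\pm e_1,\pm e_2,\pm e_3\}$ and a small $\delta$, define the plate
\[
T_r=\{x\in a+\Lambda_r:(x-a)\cdot e=\delta r\}.
\]

\begin{lemma}\label{front}
There are constants $C$, $\delta\le1/8$ and $r_0=8/\delta$, the last two being powers of two, with the following property. If $\Gamma$ contains all of $\LL$ in the half-space $(x-a)\cdot e\ge0$, and $r\ge r_0$ is a power of two, then
\begin{equation}\label{fr}
A_\Gamma(a,r)\le C\sum_{j\ge0,\ 2^{-j}r\ge r_0}16^{-j}\,M_\Gamma(a;T_{2^{-j}r}).
\end{equation}
\end{lemma}

\begin{proof}
Let $T=T_r$, and let $T'$ be its image in the plane through $a$ normal to $e$. Let $W$ be the slab of $a+\Lambda_r$ strictly between them. Fix all spins outside $W$. They act as fields from the two plates and from the lateral side. By the Griffiths and GHS inequalities,
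\begin{equation}\label{split}
A_\Gamma(a,r)\le M_\Gamma(a;T\cup T')+M_{\rm side},
\end{equation}
where $M_{\rm side}$ is the magnetization at $a$ in $W$ with only the lateral fields.

\emph{The lateral term.} In the intact slab with free faces, wire together the lateral side and all sites at lateral distance at most $r/2+1$ from $a$. Let $\theta$ be the probability of an open crossing between these two sets. Comparison of boundary conditions gives $M_{\rm side}\le\theta A_\Gamma(a,r/2)$.

Stack $1/\delta$ disjoint translates of the slab within height $2r$ of $a$. Let $U$ be the column of lateral radius $r/2+1$ and half-height $2r$. The product of the slab measures is dominated by the FK measure that defines $q(U,r/4)$. Hence $(1-\theta)^{1/\delta}\ge q(U,r/4)\ge c$ by Lemma~\ref{mix}(ii), with $c$ independent of $\delta$. We fix $\delta$ so that $\theta\le1/16$.

\emph{The two plates.} Contract $T$ and $T'$ to spins $s$ and $s'$, and let $\mathsf G$ be the resulting correlation matrix. By (\ref{refl}), $\mathsf G_{as'}\le\mathsf G_{as}$. Thus
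\[
M_\Gamma(a;T\cup T')=\frac{\mathsf G_{as}+\mathsf G_{as'}}{1+\mathsf G_{ss'}}\le2\mathsf G_{as}.
\]
The difference $\mathsf G_{as}-\mathsf G_{as'}\mathsf G_{ss'}$ is the covariance of $\sigma_a$ and $s$ given $s'=+1$. By GHS it is at most their correlation with $T'$ deleted, which is at most $M_\Gamma(a;T)$. Also $\mathsf G_{ss'}\le1-c(\delta)$ by Griffiths' inequality and Lemma~\ref{mix}(ii). It follows that $\mathsf G_{as}\le CM_\Gamma(a;T)$.

Now (\ref{split}) gives
\[
A_\Gamma(a,r)\le CM_\Gamma(a;T_r)+\tfrac1{16}A_\Gamma(a,r/2).
\]
Iterate down to $r_0$. There $A_\Gamma\le1\le CM_\Gamma(a;T_{r_0})$, because a straight intact path of bounded length joins $a$ to the plate.
\end{proof}

\subsection{Procedure}

We follow a path outward from the origin, doubling the scale at each step. Fix $\varepsilon>0$, take $L=L(\varepsilon)$ from (\ref{decay}), and put $k_0=L^2r_0$. Let $k\ge k_0$ be a power of two. Write $\gamma_k$ for the path stopped at its first exit from $\Lambda_k$, and $a_k$ for its tip. Put
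\[
\Gamma_k=\LL\setminus\gamma_k,\qquad A_k=A_{\Gamma_k}(a_k,k/2).
\]
The half-space beyond the exit face is intact, so Lemma~\ref{front} applies at $a_k$.

For a defect $F$ let $v_B(F)=P_{\LL\setminus F}(B)/P_\LL(B)$. This is at most one by Griffiths' inequality. With $w=\delta k/L^2$, define the six walls
\[
B_e=\{x\in\Lambda_{4k}:x\cdot e\ge2k+1+w\}.
\]
We call the step from $k$ to $2k$ \emph{invisible} if $v_{B_e}(\gamma_{2k})\ge1/2$ for all six $e$. Otherwise we call it \emph{visible}.

\begin{lemma}\label{step}
There is $C_1\ge1$, independent of $\varepsilon$, $k$ and $\gamma_k$, such that
\[
\sum_\omega\rho_{\Gamma_k}(\omega)A_{2k}\le C_1A_k,\qquad
\sum_{\omega\ \rm invisible}\rho_{\Gamma_k}(\omega)A_{2k}\le C_1\varepsilon A_k .
\]
The sums run over the continuations $\omega$ with $\gamma_{2k}=\gamma_k\circ\omega$.
\end{lemma}

\begin{proof}
Let $B$ be a finite set outside $\Lambda_{2k+1}$. Then $M_{\Gamma_k}(a_k;B)\le A_k$. Since $v_B(\gamma_k)\le1$, identity (\ref{exit}) gives
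\begin{equation}\label{sumrule}
\sum_\omega\rho_{\Gamma_k}(\omega)\,v_B(\gamma_{2k})\,M_{\Gamma_{2k}}(a_{2k};B)\le A_k .
\end{equation}

Let $r$ be a power of two with $r_0\le r\le k$. The plates $T_r$ at all possible tips $a_{2k}$ lie in six planes at distance $\delta r$ from $\Lambda_{2k+1}$. In these planes choose $C(k/r)^2$ squares of side $4r$ such that each plate is contained in one of them. For each such square $B$, Lemma~\ref{mix}(ii) and (iii) give $v_B(\gamma_{2k})\ge c$. Summing (\ref{sumrule}) over the squares, we obtain
\begin{equation}\label{crude}
\sum_\omega\rho_{\Gamma_k}(\omega)M_{\Gamma_{2k}}(a_{2k};T_r)\le C(k/r)^2A_k .
\end{equation}
Insert this in (\ref{fr}) with $r=k$. Since $\sum_j16^{-j}4^j$ converges, the first claim follows.

For the second claim, use $A_{2k}\le\varepsilon A_{\Gamma_{2k}}(a_{2k},k/L)$ and then (\ref{fr}) with $r=k/L$. If $2^j\le L$, the plate $T_{2^{-j}k/L}$ lies in one of the walls $B_e$. By (\ref{sumrule}), the sum of its amplitude over invisible steps is at most $12A_k$. By (\ref{crude}), the remaining terms contribute at most
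\[
C\sum_{2^j>L}16^{-j}4^jL^2A_k\le CA_k .
\]
None of these constants depends on $L$.
\end{proof}

From now on $\varepsilon$ is fixed by $2C_1\sqrt\varepsilon=1/8$, and constants may depend on it. We next show that a visible path interacts with a defect placed below the plane $x_3=0$, whichever wall has detected it.

\begin{lemma}\label{turn}
There is $c_1>0$ with the following property. If the step from $k$ to $2k$ is visible, then $F=\gamma_{2k}$ has a mirror image $F'\subset-40ke_3+\Lambda_{2k}$ such that
\[
\av{D_FD_{F'}}\ge(1+2c_1)\av{D_F}\av{D_{F'}} .
\]
\end{lemma}

The chains at the sites of $F'$ are ordered as mirror images of those of $F$. The order at an intact site is immaterial, so this does not change the model.

\begin{proof}
The function $X=D_F/\av{D_F}-1$ is supported in $\Lambda_{2k+1}$. For $u$ of the form $\pm e_i$ or $\pm e_i\pm e_j$ with $i\ne j$, let $R_{u,s}$ be the reflection in the plane $x\cdot u=s\,u\cdot u$. For integers $s\ge2k+1$ put
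\[
N_u(s)=\av{X\,R_{u,s}X}.
\]
These planes pass through lattice sites and are crossed by no bond, so the state is reflection positive \cite{FILS}. Thus $N_u(s)\ge0$. For $Y$ supported beyond the plane,
\begin{equation}\label{cs}
\av{XY}^2\le N_u(s)\,\av{Y\,R_{u,s}Y}.
\end{equation}
Taking $Y=R_{u,s+1}X$ and using translation invariance gives $N_u(s+1)^2\le N_u(s)N_u(s+2)$. Hence, for $s_0<s_1<s_2$,
\begin{equation}\label{convex}
N_u(s_1)^{s_2-s_0}\le N_u(s_0)^{s_2-s_1}N_u(s_2)^{s_1-s_0}.
\end{equation}
By Lemma~\ref{mix}(ii) and (iii), $N_u(s)\le C$ for $s\ge s_0:=2k+1+w/4$.

Choose $e$ with $v_{B_e}(F)<1/2$, and let $Y=1_{\{\sigma_{B_e}\equiv+1\}}/P_\LL(B_e)-1$. Then $\av{XY}<-1/2$. For $s_1=2k+1+w/2$, Lemma~\ref{mix} gives $\av{YR_{e,s_1}Y}\le C$. Therefore $N_e(s_1)\ge c$ by (\ref{cs}). Since $w/k$ is a fixed constant, (\ref{convex}) yields $N_e(20k)\ge c$.

Suppose now that $N_u(20k)\ge c$ and $u\cdot u'>0$. The function $Y=R_{u,20k}X$ is supported in $40ku+\Lambda_{2k+1}$. This cube lies beyond the mirror of $R_{u',4k}$, at distance at least $k$ from its image. Lemma~\ref{mix} and (\ref{cs}) give $N_{u'}(4k)\ge c'$. Applying (\ref{convex}) with the three values $3k$, $4k$ and $20k$ gives $N_{u'}(20k)\ge c''$.

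Every $e$ can be turned into $-e_3$ in at most four such moves. The longest case is
\[
e_3\to e_1+e_3\to e_1\to e_1-e_3\to-e_3 .
\]
Thus $N_{-e_3}(20k)\ge2c_1$ for a constant $c_1>0$. This is the claim for $F'=R_{-e_3,20k}F$.
\end{proof}

\subsection{Results}

\begin{proof}[Proof of the Proposition]
It suffices to consider large $n$. For $\gamma\in\mathcal P_n$, move its last site to the origin. Choose the axes so that its exit face lies in $x_3=0$ and the cube, now called $Q$, lies in $x_3\ge0$. Traverse $\gamma$ in reverse, from the surface of $Q$ to its center $o$. Let $J$ be the largest integer with $2^Jk_0\le n/2$, and consider the $J$ steps from $k_0$ to $k_*=2^Jk_0$.

\emph{Paths with many invisible steps are negligible.} Fix the starting vertex and a set of at least $J/2$ steps that are required to be invisible. The initial pieces $\gamma_{k_0}$ have bounded total weight, and $A_{k_0}\le1$. By (\ref{paths}), the pieces after $\gamma_{k_*}$ have total weight
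\[
\av{\sigma_{a_{k_*}}\sigma_o}_{\Gamma_{k_*}}\le A_{k_*},
\]
because $o$ lies outside $a_{k_*}+\Lambda_{k_*/2}$. Applying Lemma~\ref{step} to each of the $J$ steps bounds the total weight by $CC_1^J\varepsilon^{J/2}$.

There are at most $2^J$ sets of steps and $Cn^2$ starting vertices. The paths with at least $J/2$ invisible steps therefore have total bulk weight at most
\[
Cn^2(2C_1\sqrt\varepsilon)^J=Cn^2\,8^{-J}\le C/n .
\]
By (\ref{anchor}), the remaining paths have total bulk weight at least $1/2$.

\emph{Each remaining path gains a power of $n$.} Such a path has at least $J/2$ visible steps. Given a large constant $\lambda$, select among them steps starting at scales $k_1<\dots<k_p$, with $k_{i+1}\ge\lambda k_i$ and $p\ge c(\lambda)J$. Let $F_i=\gamma_{2k_i}$, and let $F_i'$ be given by Lemma~\ref{turn}. Put
\[
S_i=F_i'\cup\dots\cup F_p',\qquad S_{p+1}=\emptyset .
\]
All these sets lie outside $Q$.

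We have $\zeta_\Gamma(\gamma)=\zeta_\Gamma(F_i)\,\zeta_{\Gamma\setminus F_i}(\gamma\setminus F_i)$. Applying (\ref{zeta}) to the second factor gives
\[
\frac{\zeta_{\LL\setminus S_i}(\gamma)}{\zeta_{\LL\setminus S_{i+1}}(\gamma)}
\ge\frac{\zeta_{\LL\setminus S_i}(F_i)}{\zeta_{\LL\setminus S_{i+1}}(F_i)}
=\frac{\av{D_{F_i}D_{F_i'}D_{S_{i+1}}}\av{D_{S_{i+1}}}}{\av{D_{F_i}D_{S_{i+1}}}\av{D_{F_i'}D_{S_{i+1}}}} .
\]
The functions $D_{F_i}$ and $D_{F_i'}$ are supported in $\Lambda_{43k_i}$, and $D_{S_{i+1}}$ is supported outside $\Lambda_{37\lambda k_i}$. By Lemma~\ref{mix}(iii) and Lemma~\ref{turn}, the last ratio is at least $q^{12}(1+2c_1)$. By Lemma~\ref{mix}(i), $q$ tends to one as $\lambda\to\infty$, uniformly in $k_i$. Fix $\lambda$ so that the ratio is at least $1+c_1$.

Multiplying over $i$ and using (\ref{zeta}) once more, we find
\[
\rho_Q(\gamma)\ge\rho_{\LL\setminus S_1}(\gamma)\ge(1+c_1)^p\rho_\LL(\gamma)\ge c\,n^{\kappa_0}\rho_\LL(\gamma)
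\]
with $\kappa_0>0$. Now sum over the remaining paths. Each boundary site of the cube has at most three exit vertices, and each of these has degree at most two in $Q$. Thus (\ref{paths}) gives (\ref{cube}).
\end{proof}

\begin{proof}[Proof of the Theorem]
First take $K_1=K_c$, and denote the zero-field state of this half-space by $\av\cdot_H$. Let $o=(0,0,n)$, and let $\Phi$ be the sum of the surface spins with $|y|\le n$. By (\ref{cube}), the symmetry of the cube and Griffiths' inequality,
\begin{equation}\label{lin}
\av{\sigma_o\Phi}_H\ge c\,(n+1)^{\kappa_0}\qquad(n\ge0).
\end{equation}
Apply (\ref{refl}) to mirrors perpendicular to the surface. It shows that the largest of the $(2n+1)^2$ terms in (\ref{lin}) is the one with $y=0$. Hence $C_\perp(n)\ge c(n+1)^{-2+\kappa_0}$.

By (\ref{reg}), $\av{\Phi^2}_H\le C(n+1)^3$. Put $h=\min\{h_1,(n+1)^{-3/2}\}$. Reduce the field to $h$ on the support of $\Phi$ and to zero elsewhere. Griffiths' inequalities give
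\[
m(n)\ge\frac{\av{\sigma_oe^{h\Phi}}_H}{\av{e^{h\Phi}}_H}\ge\frac{h\av{\sigma_o\Phi}_H}{\av{e^{h\Phi}}_H}.
\]
By GHS the denominator is at most $\exp(h^2\av{\Phi^2}_H/2)\le C$. Thus $m(n)\ge ch(n+1)^{\kappa_0}$.

For general $K_1$, monotonicity reduces the problem to $K_1=0$. Summing over the surface spins then leaves the homogeneous half-space $z\ge1$, with surface field ${\rm artanh}(t\tanh h_1)\ge ch_1$. Moreover, $C_\perp(z)$ equals $t$ times the perpendicular correlation of that half-space at depth $z-1$. The bounds above with $n=z-1$ give (\ref{thm}).
\end{proof}

Finally we consider the shape of the profile. Let $\chi_2(K_1)$ be the susceptibility of the square lattice at coupling $K_1$.

\begin{corollary}
For every $K_1\ge0$ and $0<h_1\le1$,
\[
m_{\max}:=\max_zm(z)\ge c\,h_1^{\,1-2\kappa_0/3},\qquad m(z)\le Cz^{-1/2}\quad(z\ge1).
\]
If $t\chi_2(K_1)<1$, then $m_{\max}>m(0)$ for all sufficiently small $h_1$. In that case the profile rises above its surface value before it decays to zero.
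\end{corollary}

\begin{proof}
For the first bound take $z=\lfloor h_1^{-2/3}\rfloor$ in (\ref{thm}). The second follows from $m(z)\le\pi(z-1)$, (\ref{hs}) and (\ref{reg}). The Simon--Lieb inequality \cite{lieb}, applied to the surface layer with the field represented by a ghost spin, gives
\[
m(0)\le\chi_2(K_1)\,[h_1+t\,m(1)].
\]
The first bound shows that $h_1/m_{\max}\to0$ as $h_1\to0$. Hence $\limsup_{h_1\to0}m(0)/m_{\max}\le t\chi_2(K_1)$.
\end{proof}

The condition $t\chi_2(K_1)<1$ holds for $K_1=0$, the case simulated in \cite{CR}. Fisher's bound \cite{fisher67} gives $\chi_2\le(1+t_1)/(1-3t_1)$ for $t_1=\tanh K_1<1/3$. With the numerical value $K_c\simeq0.22165$, the condition therefore covers all $K_1\le K_c$.

\section{Summary and Concluding Remarks}

We have proved that in the critical three-dimensional Ising model a weak surface field induces a magnetization that exceeds the field by a positive power of the depth. Correspondingly, the perpendicular correlation function decays more slowly than $z^{-2}$ by a power. This establishes the strict inequality $\kappa>0$ behind the growth law of Refs.~\cite{RC,CR}. No critical exponent was assumed to exist. The recent bulk estimates (\ref{ub})--(\ref{pin}) are essential inputs.

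Two limitations should be stated. First, our bound is one-sided, and $\kappa_0$ is presumably far below the numerical value $0.21$. We have not proved that $\kappa$ exists, and we have not located the maximum of the profile. Second, we have not proved the linear response $m(0)=O(h_1)$ of the surface layer, which the scaling analysis of \cite{CR} assumes. If it holds, the Corollary gives $m_{\max}/m(0)\ge ch_1^{-2\kappa_0/3}$. Without it, we obtain the divergence of $m_{\max}/h_1$ and the non-monotonicity stated above.

For experiments, the result supports the mechanism proposed in \cite{CR} to explain the near-surface order observed in Fe$_3$Al \cite{mail}. In the Ising model, a small symmetry-breaking field at the wall produces order further inside that is much larger than mean-field theory allows.

\end{document}
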